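\documentclass[a4paper]{scrartcl}

\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\chara}{\mathrm{char}}
\newcommand{\Cen}{\mathrm{Cen}}
\newcommand{\MR}{\mathrm{MR}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\End}{\mathrm{End}}

\begin{document}

\title{Homotheties and linear rank in sharply 2-transitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a sharply 2-transitive group of finite Morley rank splits if its rank obeys the inequalities valid for dimensions of vector subspaces. In characteristic other than 2 and 3 this condition, imposed on an explicit family of group words, characterizes the groups $K\rtimes K^*$. Without any such assumption, we bound the centralizers of homotheties. It follows that the group splits whenever a point stabilizer is nilpotent modulo a definable normal subgroup whose rank is at most one twelfth of the rank of the group.
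\end{abstract}

\section{Introduction}

For a field $K$, the group $\AGL_1(K)\cong K\rtimes K^*$ is sharply 2-transitive on the affine line. A sharply 2-transitive group \emph{splits} if, like this one, it has a nontrivial abelian normal subgroup. Non-split groups exist in characteristic 2 \cite{RST}, in characteristic 0 \cite{RT} and in large odd characteristic \cite{AAT}. The Algebraicity Conjecture of Cherlin and Zil'ber predicts that none has finite Morley rank. This is open; see \cite{Te} for a recent survey.

In finite Morley rank, splitting is known in characteristic 2 \cite{ABW}, in characteristic 3 \cite{Ke}, and for nilpotent point stabilizers \cite[Theorem 11.73]{BN}. Clausen and Tent \cite{CT1,CT2} proved it when the lines in the geometry of involutions are large compared to the whole space, and in particular in Morley rank 6. Splitting is also known for linear groups when neither the field nor the action has characteristic 2 \cite{GG}.

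We give a criterion which restricts neither the rank of the group nor the structure of its point stabilizers. Call a rank function \emph{linear} if it satisfies all linear inequalities which hold for dimensions of sums of subspaces. We show that $G$ splits if the Morley rank is linear on a certain family of words in three variables, and that the converse holds in characteristic other than 2 and 3 (Theorem~\ref{thm:main}). Consequently, no strongly minimal subset of a non-split group has a linear pregeometry (Corollary~\ref{cor:geometry}). For comparison, the pregeometries of vector spaces, of algebraically closed fields of characteristic 0 \cite{In} and of Hrushovski's original construction \cite{Ev} are linear.

We do not know whether the rank function on our family of words is always linear, so \emph{the splitting conjecture itself is not settled here}. Independently of this question, we prove a rank inequality for centralizers (Theorem~\ref{thm:cen}). It extends the known result for nilpotent point stabilizers (Corollary~\ref{cor:nilpotent}).

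Both arguments use the homotheties of a line. The first rests on the fact that a homothety of order 3 has only one fixed point. In a representation this removes an eigenvalue, and we eliminate terms as in Artin's proof of the independence of characters. The way we obtain a representation from a rank function goes back to Dowling \cite{Do}; see \cite{KY} for subspace arrangements. The second argument is a rank version of the counting method of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is an infinite sharply 2-transitive group of finite Morley rank, possibly with additional structure, and $J$ is its set of involutions. Groups act on the left. The characteristic $\chara(G)$ is 2 if involutions have no fixed points. Otherwise we identify each involution with its unique fixed point, so that $G$ acts on $J$ by conjugation. In that case the \emph{translations} $ij$, for $i\neq j\in J$, are all conjugate, and $\chara(G)$ is their order, or 0 if the order is infinite.

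\begin{theorem}\label{thm:known}
\begin{enumerate}
\item[(a)] If $\chara(G)\in\{2,3\}$, then $G$ splits \cite{ABW}, \cite[Theorem 9.5]{Ke}.
\item[(b)] If $\chara(G)\neq2$ and $G$ splits, then it is $\AGL_1(K)$ in its natural action, for an algebraically closed field $K$ \cite{ABW}.
\end{enumerate}
\end{theorem}

Suppose that $\chara(G)\neq 2$. The \emph{line} through $i\neq j\in J$ is
\[ \ell_{ij}=\{p\in J: ij\in pJ\}. \]
Put $n=\MR(J)$ and $k=\MR(\ell_{ij})$. Then $\MR(G)=2n$ and $\MR(\Cen(i))=n$. We use the following facts from \cite[11.50, 11.51, 11.60, 11.71]{BN}; see also \cite[Sections 2--4]{CT1}.

\begin{proposition}\label{prop:facts}
Let $\chara(G)\neq2$ and $i\neq j\in J$.
\begin{enumerate}
\item[(a)] $G$ is connected and $\Cen(i)$ acts regularly on $J\setminus\{i\}$.
\item[(b)] $\Cen(ij)=iJ\cap jJ$ is abelian of rank $k$. It meets the centralizer of every involution trivially.
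\item[(c)] $N_G(\Cen(ij))$ is a split sharply 2-transitive group on $\ell_{ij}$, with regular normal subgroup $\Cen(ij)$.
\item[(d)] If $G$ does not split, then $0<2k<n$.
\end{enumerate}
\end{proposition}

Fix a line $\ell$ and let $B$ be the group in (c). Lines are infinite, by (d) if $G$ does not split and because $\ell=J$ if it does. So Theorem~\ref{thm:known}(b) allows us to write
\[ \ell=K,\qquad B=\{x\mapsto \lambda x+\mu:\lambda\in K^*,\ \mu\in K\}, \]
where $K$ is algebraically closed of characteristic $\chara(G)$. We call $\lambda$ the \emph{ratio} of such a map. The maps of ratio $\lambda\neq1$ are the \emph{homotheties}, and those of ratio $-1$ are the involutions of $B$. We write $\tau_\mu$ for $x\mapsto x+\mu$ and $i$ for $x\mapsto -x$. Thus $H=\Cen(i)$ is the stabilizer of the point $0$.

\begin{remark}\label{rem:cen}
A homothety $t$ fixing $0$ has no other fixed point in $J$. Hence $\Cen(t)\leq H$.
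\end{remark}

\section{Centralizers of homotheties}\label{sec:cen}

\begin{theorem}\label{thm:cen}
Let $\chara(G)\neq 2$ and let $t$ be a homothety with $t^2\neq1$. Then
\[ 3\,\MR(\Cen(t))\leq 2n+k. \]
\end{theorem}
\begin{proof}
We may assume that $t$ fixes $0$. Let $\lambda$ be its ratio and put $c=\MR(\Cen(t))$. Note that $c\geq k\geq1$. The element $t'=it^{-1}$ is a homothety of ratio $-\lambda^{-1}$ fixing $0$. By Remark~\ref{rem:cen} we have $\Cen(t')=\Cen(t)$. So the conjugacy classes $A$ of $t$ and $A'$ of $t'$ both have rank $2n-c$. For $e\in A'$ put
\[ A_e=\{a\in A: ae\in J\}. \]

We claim that $\MR(A_e)\geq c$. By conjugation it suffices to consider $e=t'$. Let $t_1\in A$ be the homothety of ratio $\lambda$ fixing the point $1$. Then $t_1t'$ has ratio $-1$, so $t_1\in A_{t'}$. Therefore $ht_1h^{-1}\in A_{t'}$ for all $h\in\Cen(t)$. The unique fixed point of $ht_1h^{-1}$ is $h(1)$, and this point determines $h$ by Proposition~\ref{prop:facts}(a). The claim follows.

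Hence the set
\[ P=\{(e,a,b): e\in A',\ a,b\in A_e,\ a\neq b\} \]
has rank at least $(2n-c)+2c$. Consider its projection to the pairs $(a,b)\in A\times A$. If $(e,a,b)\in P$, then $p=ae$ and $q=be$ are distinct involutions with $pq=ab^{-1}$. Thus $p$ lies on the line $\{p'\in J: ab^{-1}\in p'J\}$, which depends only on $(a,b)$. Since $e=a^{-1}p$, the fibres of the projection have rank at most $k$. We obtain
\[ 2n+c\leq\MR(P)\leq 2(2n-c)+k. \qedhere \]
\end{proof}

\begin{corollary}\label{cor:nilpotent}
Suppose that a point stabilizer $H$ has a definable normal subgroup $N$ such that $H/N$ is nilpotent and $\MR(N)\leq\MR(G)/12$. Then $G$ splits.
\end{corollary}
\begin{proof}
Suppose not. Then $\chara(G)\neq2$, and we use the notation above. The group $H$ is connected, because it is in definable bijection with $J\setminus\{i\}$.

Let $t\in H\cap B$ be a homothety of order 4. It lies in the divisible 2-subgroup of $K^*$. In a connected nilpotent group of finite Morley rank, divisible torsion subgroups are central \cite[Section 6.2]{BN}. So the $H$-conjugates of $t$ lie in $tN$, and
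\[ \MR(\Cen(t))\geq n-\MR(N)\geq 5n/6. \]
Theorem~\ref{thm:cen} now gives $n\leq2k$, contrary to Proposition~\ref{prop:facts}(d).
\end{proof}

\section{An Engel identity}\label{sec:engel}

In this section $\chara(G)\neq2,3$. Choose a primitive sixth root of unity $\zeta\in K$ and let $u\in B$ be the map $x\mapsto\zeta x$. Put
\[ \Gamma=\langle u,\tau_1\rangle,\qquad t=u^2,\qquad \sigma=\tau_6. \]
Then $i=u^3$ and $\sigma\neq1$. The translations in $\Gamma$ are the $\tau_\mu$ with $\mu$ in the subring $\mathbb Z[\zeta]$ of $K$. If $\Gamma$ acts on an abelian group $M$ and $E\subseteq\Gamma$, we write $M^E$ for the subgroup fixed by $E$.

\begin{lemma}\label{lem:engel}
Suppose that $\Gamma$ acts on an abelian group $M$ and that $M^t\subseteq M^i$. Then $(\sigma-1)^5=0$ on $M$.
\end{lemma}
\begin{proof}
We compute in $\End(M)$. The image of $1+u^2+u^4$ is fixed by $t$, and hence by $i$. Therefore
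\begin{equation}\label{eq:missing}
0=(1-u^3)(1+u^2+u^4)=\sum_{a=0}^5(-1)^au^a.
\end{equation}
Let $Z$ be the commutative subring generated by the translations in $\Gamma$. For $f\in Z$ put $f^{(a)}=u^afu^{-a}\in Z$.

Suppose that $\sum_{a=0}^s z_au^a=0$, where $s\geq1$ and $z_a\in Z$. Multiply this relation once by $f$ on the right and once by $f^{(s)}$ on the left. The difference of the two results is
\[ \sum_{a=0}^{s-1}z_a\bigl(f^{(a)}-f^{(s)}\bigr)u^a=0. \]
Starting from \eqref{eq:missing} and applying this step for $s=5,\dots,1$, we get
\begin{equation}\label{eq:product}
\prod_{s=1}^5\bigl(f_s-f_s^{(s)}\bigr)=0\qquad\text{for all } f_1,\dots,f_5\in Z.
\end{equation}

For $1\leq s\leq5$ the element $\zeta^s-1$ divides $6$ in $\mathbb Z[\zeta]$. Indeed, it is a unit for $s=1,5$, it divides $3$ for $s=2,4$, and it equals $-2$ for $s=3$. Choose $\mu_s\in\mathbb Z[\zeta]$ with $(\zeta^s-1)\mu_s=6$ and put $f_s=\tau_{\mu_s}$. Then
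\[ f_s-f_s^{(s)}=\tau_{\mu_s}-\tau_{\zeta^s\mu_s}=f_s(1-\sigma). \]
Since the $f_s$ are invertible, the lemma follows from \eqref{eq:product}.
\end{proof}

We apply this to modules with a dimension. Vector spaces are the main example, but we also need their limits.

Let $R$ be a von Neumann regular ring. A \emph{space} is a finitely generated projective $R$-module, and a \emph{subspace} is a finitely generated submodule. Subspaces are direct summands. Finite sums and intersections of subspaces are subspaces, as are kernels and images of homomorphisms between spaces \cite[Chapters 1 and 2]{Go}. A \emph{dimension} assigns a real number to each isomorphism type of spaces; it must be additive on direct sums and positive on nonzero spaces. The rank--nullity formula then holds, and a subspace of full dimension is the whole space.

\begin{proposition}\label{prop:adjoint}
Suppose that $\Gamma$ acts $R$-linearly on a space $M$, and that
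\[ \dim M^E=\MR(\Cen_G(E)) \]
for all finite $E\subseteq\Gamma$. Then $n\leq2k$.
\end{proposition}
\begin{proof}
By assumption and Proposition~\ref{prop:facts} we have
\[ \dim M=2n,\qquad\dim M^i=n,\qquad\dim M^\sigma=k,\qquad M^i\cap M^\sigma=0. \]
By Remark~\ref{rem:cen}, the spaces $M^t$ and $M^t\cap M^i$ have the same dimension. Hence $M^t\subseteq M^i$, and $(\sigma-1)^5=0$ by Lemma~\ref{lem:engel}.

We first show that multiplication by 2 is invertible on $M$. If its kernel is nonzero, then so is the subspace $F$ of this kernel fixed by $\sigma$, since $\sigma-1$ is nilpotent. The involution $i$ inverts $\sigma$, so it preserves $F$. Moreover $(i-1)^2=0$ on $F$. Thus $F\cap M^i\neq0$, a contradiction. So multiplication by 2 is injective, and hence bijective.

It follows that $M=M^+\oplus M^-$, where $M^\pm$ are the eigenspaces of $i$. Both have dimension $n$. Put
\[ \nu=\sigma-\sigma^{-1}=\sigma^{-1}(\sigma+1)(\sigma-1). \]
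As $\sigma+1=2+(\sigma-1)$ is invertible, we have $\ker\nu=M^\sigma$ and $\nu^5=0$. Since $i\nu=-\nu i$, the map $\nu$ sends $M^+$ into $M^-$ and $M^-$ into $M^+$. It is injective on $M^+$, so $\nu M^+=M^-$ by dimension.

Now $\nu^4M^-=\nu^5M^+=0$. Also $\nu^4M^+\subseteq M^+\cap\ker\nu=0$. Therefore $\nu^4=0$, and
\[ 2n=\dim M\leq4\dim\ker\nu=4k. \qedhere \]
\end{proof}

\section{Sharply 2-transitive groups with linear rank}\label{sec:linear}

A family $(V_\alpha)_{\alpha\in I}$ of subspaces of a finite-dimensional vector space over a skew field defines a function $S\mapsto\dim\sum_{\alpha\in S}V_\alpha$ on the finite subsets of $I$. A \emph{linear rank inequality} is an inequality $\sum_S c_S\,r(S)\geq0$, with finitely many real coefficients $c_S$, which holds for all these functions $r$. Submodularity and Ingleton's inequality \cite{In} are examples.

\begin{definition}\label{def:linear}
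A real function on the finite subsets of $I$ is \emph{linear} if it satisfies all linear rank inequalities. A pregeometry is \emph{linear} if its dimension function is.
\end{definition}

In particular, a pregeometry is linear if each of its finite subsets is representable over some skew field.

\begin{lemma}\label{lem:represent}
Let $r$ be a nonzero bounded linear function on the finite subsets of a countable set $I$. Then there are a regular ring $R$ with a dimension and principal right ideals $V_\alpha$ of $R$ such that $r(S)=\dim\sum_{\alpha\in S}V_\alpha$ for all finite $S\subseteq I$.
\end{lemma}
\begin{proof}
Write $I$ as an increasing union of finite sets $I_m$. By the separation theorem, the restriction of $r$ to the subsets of $I_m$ lies in the closed convex cone generated by the functions of subspace families. So it is within $1/m$ of a finite sum $\sum_s w_sr_s$. Here $w_s>0$, and $r_s$ comes from subspaces $(U_{s,\alpha})_{\alpha\in I_m}$ spanning a vector space $U_s$.

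On the regular ring $R_m=\prod_s\End(U_s)$ put $\rho_m(x)=\sum_s w_s\,\mathrm{rank}(x_s)$. The numbers $\rho_m(1)$ are bounded because $r$ is. For $S\subseteq I_m$ choose an idempotent $e_{S,m}\in R_m$ whose $s$-th component has image $\sum_{\alpha\in S}U_{s,\alpha}$. Then
\[ e_{S,m}R_m=\sum_{\alpha\in S}e_{\{\alpha\},m}R_m\qquad\text{and}\qquad|\rho_m(e_{S,m})-r(S)|\leq1/m. \]

Let $\rho$ be the limit of the $\rho_m$ along a nonprincipal ultrafilter. Let $R$ be the quotient of $\prod_mR_m$ by the ideal on which $\rho$ vanishes. This ring is regular. Up to normalization $\rho$ is a rank function on it, so $\dim(xR)=\rho(x)$ extends to a dimension \cite[Chapter 16]{Go}. If $e_S\in R$ is the class of $(e_{S,m})_m$, then the ideals $V_\alpha=e_{\{\alpha\}}R$ are as required.
\end{proof}

Assume that $\chara(G)\neq2,3$. Let $\mathcal W$ be the countable family of words
\[ g_1,\quad g_2,\quad g_3,\quad g_p^{-1}\beta g_q\qquad(1\leq p<q\leq3,\ \beta\in\Gamma) \]
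in the variables $g_1,g_2,g_3$. For finite $S\subseteq\mathcal W$, let $r_G(S)$ be the Morley rank of the image of the map $G^3\to G^S$ given by the words in $S$. Equivalently, it is the rank over $G$ of their values at a generic triple.

The fibres of this map are the right cosets of the subgroup $P_S\leq G^3$ defined by the conditions
\begin{equation}\label{eq:fibres}
h_p=1\ \text{ if } g_p\in S,\qquad h_p=\beta h_q\beta^{-1}\ \text{ if } g_p^{-1}\beta g_q\in S.
\end{equation}
Hence $r_G(S)=6n-\MR(P_S)$.

\begin{lemma}\label{lem:dowling}
If $r_G$ is linear, then there is a space $M$ as in Proposition~\ref{prop:adjoint}.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:represent}. Let $V_1,V_2,V_3$ be the subspaces attached to $g_1,g_2,g_3$. Let $X_\beta,Y_\beta,Z_\beta$ be those attached to $g_1^{-1}\beta g_2$, $g_2^{-1}\beta g_3$ and $g_1^{-1}\beta g_3$. All of them have dimension $2n$, and the sum $V_1+V_2+V_3$ is direct.

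Any two of $g_1$, $g_2$ and $g_1^{-1}\beta g_2$ determine the third. So $X_\beta$ is a common complement of $V_1$ and $V_2$ in $V_1\oplus V_2$. The same argument applies to the other two pairs. Thus there are isomorphisms
\[ a_\beta\colon V_1\to V_2,\qquad b_\beta\colon V_2\to V_3,\qquad c_\beta\colon V_1\to V_3 \]
such that $X_\beta$, $Y_\beta$ and $Z_\beta$ are the images of $1-a_\beta$, $1-b_\beta$ and $1-c_\beta$, respectively.

The identity $(g_1^{-1}\beta g_2)(g_2^{-1}\gamma g_3)=g_1^{-1}\beta\gamma g_3$ shows that $Z_{\beta\gamma}\subseteq X_\beta+Y_\gamma$. The elements of $X_\beta+Y_\gamma$ whose $V_2$-component vanishes are the $v-b_\gamma a_\beta v$ with $v\in V_1$. Therefore
\[ c_{\beta\gamma}=b_\gamma a_\beta. \]
Identify $V_1,V_2,V_3$ with a single space $V$ by means of $a_1$ and $b_1$. Taking $\beta=1$ or $\gamma=1$ gives $a_\beta=b_\beta=c_\beta$. So $v\beta=a_\beta v$ defines a right action of $\Gamma$ on $V$.

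Let $E\subseteq\Gamma$ be finite. We may assume that $1\in E$. For $S=\{g_1^{-1}\beta g_2:\beta\in E\}$, the conditions \eqref{eq:fibres} say that $h_1=h_2\in\Cen_G(E)$. Hence
\[ r_G(S)=4n-\MR(\Cen_G(E)). \]
On the other hand, $\sum_{\beta\in E}X_\beta$ is the direct sum of $X_1$ and the subspace $\sum_{\beta\in E}V(\beta-1)$ of $V_2$. Comparing dimensions, we get
\[ \dim\Bigl(V\Big/\sum_{\beta\in E}V(\beta-1)\Bigr)=\MR(\Cen_G(E)). \]
Now let $M=\mathrm{Hom}_R(V,R)$, and give each left space the dimension of its dual. Then $\Gamma$ acts on $M$ on the left, and $M^E$ is the dual of the quotient above.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be an infinite sharply 2-transitive group of finite Morley rank with $\chara(G)\neq2,3$. The following are equivalent:
\begin{enumerate}
\item[(a)] $G$ splits,
\item[(b)] $G\cong\AGL_1(K)$ for an algebraically closed field $K$,
\item[(c)] $r_G$ is linear.
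\end{enumerate}
\end{theorem}
\begin{proof}
(a) $\Rightarrow$ (b) is Theorem~\ref{thm:known}(b).

(b) $\Rightarrow$ (c): Let $\mathfrak g$ be the Lie algebra of $G=\AGL_1(K)$. The centralizer of a subgroup $E\leq G$ is as follows:
\begin{itemize}
\item it is $G$ if $E=1$;
\item it is the translation subgroup if $E\neq1$ consists of translations;
\item it is a point stabilizer if $E\neq1$ lies in that stabilizer;
\item it is trivial otherwise.
\end{itemize}
In these four cases $\mathfrak g^E$ has dimension $2$, $1$, $1$ and $0$, in every characteristic. So $\MR(\Cen(E))=n\dim_K\mathfrak g^E$.

After eliminating variables, the system \eqref{eq:fibres} describes $P_S$ as a product of centralizers and trivial groups. The same system, read in $\mathfrak g^3$ with the adjoint action, describes the product of the corresponding fixed spaces and zero spaces. Hence $r_G(S)/n$ is the rank of this system of linear equations. It is therefore the dimension of a sum of subspaces of $(\mathfrak g^3)^*$, one for each word in $S$.

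(c) $\Rightarrow$ (a): By Lemma~\ref{lem:dowling} and Proposition~\ref{prop:adjoint} we have $n\leq2k$. So $G$ splits by Proposition~\ref{prop:facts}(d).
\end{proof}

The last consequence no longer mentions the words in $\mathcal W$.

\begin{corollary}\label{cor:geometry}
Let $G$ be a sharply 2-transitive group of finite Morley rank. If $G$ has a strongly minimal subset $D$ whose pregeometry, computed in a saturated extension, is linear, then $G$ splits.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:known}(a) we may assume that $\chara(G)\neq2,3$. A cofinite subset of $D$ is indecomposable. Translate it so that it contains $1$. By Zil'ber's indecomposability theorem, the normal subgroup generated by this translate is a product of finitely many of its conjugates and their inverses. This subgroup is nontrivial, so it is transitive on $J$. An element of $G$ is determined by the images of two points. It follows that in every elementary extension, each group element is definable over $G$ from finitely many elements of $D$.

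A strongly minimal set weakly eliminates imaginaries over a model \cite[Chapter 1]{Pi}. Hence each group element is interalgebraic over $G$ with a finite tuple from $D$. Choose such a tuple for the value of each word of $\mathcal W$ at a generic triple. Then $r_G(S)$ is the dimension over $G$ of the union of the tuples belonging to $S$.

For finitely many words, this dimension can be computed over a finite subset of $D(G)$, because $D$ is stably embedded. Grouping elements into tuples and localizing at a finite set both preserve linearity, since they correspond to sums and quotients of subspaces. Thus $r_G$ is linear, and $G$ splits by Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
In positive characteristic, the pregeometry of a pure algebraically closed field already has finite subsets which are not representable over any skew field. There Theorem~\ref{thm:main} is the appropriate statement, since its hypothesis holds for $\AGL_1(K)$.
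\end{remark}

\end{document}
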